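\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}

\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\es}{\emptyset}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\mbP}{\mathbf{P}}
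\newcommand{\mbRP}{\mathbf{RP}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[Rank one sets and random structures]
{A short proof of the Ahlman--Koponen theorem on sets with rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mcM$ be a countable, binary, homogeneous and simple structure with trivial dependence.
Ahlman and Koponen proved that every definable geometry of SU-rank 1 in $\mcM\meq$, with its induced relations,
is a reduct of a binary random structure. We give a short proof: a random structure can be placed on an independent set
of real tuples, and this set projects onto an elementary substructure of the geometry.
The argument also shows that every definable set of SU-rank 1 in $\mcM\meq$, whether or not it is a geometry,
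is a reduct of a binary homogeneous structure.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent
A countable structure with a finite relational vocabulary is {\em homogeneous} if each isomorphism between two of its finite
substructures is the restriction of an automorphism. It is {\em binary} if its relation symbols have arity at most 2.
See \cite{Mac} for a survey of homogeneous structures and \cite{Lach} for the stable ones.
The basic examples which are simple but need not be stable are the {\em binary random structures}
(Section~\ref{random}), such as the Rado graph.

A structure $\mcN$ is a {\em reduct} of a structure $\mcN'$ with the same universe if all $\es$-definable relations of $\mcN$ are
$\es$-definable in $\mcN'$. Given a nonempty $A$-definable set $D \subseteq M\meq$, the {\em canonically embedded structure over $A$}
with universe $D$ has one relation symbol for each relation on $D$ that is $A$-definable in $\mcM\meq$.
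Suppose that $A$ is finite, that $D$ meets only finitely many sorts, and that all its elements have SU-rank 1 over $A$.
Then $D$ is called a {\em geometry} if $\acl(Ad) \cap D = \{d\}$ for all $d \in D$.

The main theorem of Ahlman and Koponen \cite[Theorem~5.1]{AK} states that {\em if $\mcM$ is binary, homogeneous and simple with trivial
dependence, then every canonically embedded geometry is a reduct of a binary random structure.}
Koponen applied it in \cite{Kop-one-based}, and again in \cite{Kop-primitive} to prove that primitive binary simple homogeneous structures are random.
The only other proof that we know of is the variant in \cite[Section~3]{Kop-primitive}, which uses the machinery of the original one
with a smaller vocabulary.

The difficulty is that types of tuples from a geometry $G$, unlike types of real tuples, need not be determined by types of pairs
\cite[Example~5.6]{AK}. One would like to represent the elements of $G$ by independent tuples from $M$, but this can be impossible
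(Example~\ref{grid}). In \cite{AK} the geometry is therefore replaced by a finite cover which is `$\acl$-complete'.
The bulk of the proof shows that types of independent tuples from such a cover are determined by types of pairs
\cite[Theorem~4.6]{AK}. This takes three technical lemmas and a double induction, in which real representatives are repeatedly exchanged by
means of the independence theorem over varying bases. A back-and-forth construction then selects a section of the cover.

We prove the same theorem without any of these steps. The point is that there is no need to represent all of $G$.
By $\omega$-categoricity it is enough to represent some countable elementary substructure of the geometry in a large model.
So we embed a random structure as an independent set of real tuples and check that its projection passes the Tarski--Vaught test.
No representative is ever exchanged, and the independence theorem is only used over the base set $A$.

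The choice of vocabulary for the random structure, and the way it is embedded, are adapted from \cite[Remark~5.2 and Lemma~5.3]{AK},
where they are applied to the cover; a related result is due to Aranda L\'{o}pez \cite[Proposition~3.3.3]{AL}.
Identifying a reduct of a Fra\"{i}ss\'{e} limit through its one-point extensions is also a known device; see
\cite[Section~5]{KPT} and \cite[Section~2]{Kru}. Our contribution is Lemma~\ref{projection}, which applies this device to real representatives
and makes Section~4 of \cite{AK} unnecessary for the theorem.

Section~\ref{Preliminaries} collects the textbook facts on which we rely, and Section~\ref{geometries} contains the whole proof.
Section~\ref{rank one} is a supplement. There we recall why the assumption of trivial dependence can be dropped, as is known from
\cite{Kop-primitive, Pal}. We then extend the argument to sets of rank one which are not geometries,
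which gives a positive answer to Problem~(B) of \cite{AK} for binary $\mcM$.

\section{Preliminaries}\label{Preliminaries}

\subsection{General notation and terminology}

Throughout, $\mcM$ is countably infinite, binary, homogeneous and simple, and $A \subseteq M$ is finite.
Structures are denoted by calligraphic letters and their universes by the corresponding italic letters;
$\mcN \res C$ is the substructure of $\mcN$ with universe $C$.

We name the elements of $A$ by constants and work in $\bbM\meq$, where $\bbM \succ \mcM$ is a monster model.
{\em Thus types, closures, definability, rank, independence and automorphisms of $\bbM\meq$ are always understood over $A$.}
A {\em real tuple} is a finite tuple from $\bbM$; we treat it as one element of $\bbM\meq$.
We write $a \equiv_B b$ if $a$ and $b$ have the same type over $B$, and omit $B$ if it is empty.
A {\em strong type} is a complete type over $\acl(\es)$.

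\subsection{Homogeneity and $\omega$-categoricity}

The theory of $\mcM$ is $\omega$-categorical and eliminates quantifiers \cite[Corollary~7.4.2]{Hod}, and the new constants do not affect this.
So each sort of $\bbM\meq$ has finitely many types, all realized in $\mcM\meq$, and its invariant subsets are definable.
As an atomic formula has at most two variables, quantifier elimination gives:

\begin{fact}\label{binarity}
If $c_1, \ldots, c_n, d_1, \ldots, d_n$ are real tuples and $(c_i, c_j) \equiv (d_i, d_j)$ for all $i$ and $j$, then
$(c_1, \ldots, c_n) \equiv (d_1, \ldots, d_n)$.
\end{fact}

\subsection{Binary random structures}\label{random}

We use the notion from \cite[Section~2.3]{AK}.

\begin{defin}
Let $V$ be a finite binary vocabulary. Let $\mbP$ be a class of $V$-structures with at most two elements, not all empty, which is closed under isomorphism
and substructures. We call $\mbP$ {\em 1-adequate} if any two one-element members of $\mbP$, isomorphic or not, embed with distinct images into some member of $\mbP$.
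In that case let $\mbRP$ consist of the finite $V$-structures all of whose substructures with at most two elements lie in $\mbP$.
This is an amalgamation class. Its Fra\"{i}ss\'{e} limit is the {\em random structure over $\mbP$}, and
such limits are called {\em binary random structures}.
\end{defin}

\noindent
The next fact is the usual extension property of a Fra\"{i}ss\'{e} limit \cite[Section~7.1]{Hod}.

\begin{fact}\label{Fraisse}
Let $\mcR$ be the random structure over $\mbP$. If $\mcC \subseteq \mcR$ and $\mcC \subseteq \mcB \in \mbRP$, then some embedding
of $\mcB$ into $\mcR$ fixes $C$ pointwise.
\end{fact}

\subsection{Simple structures}

The basic properties of forking independence $\ind$ can be found in \cite{Cas, Wag}. Besides invariance, symmetry and monotonicity we use:
\begin{itemize}
\item {\em Extension:} for all $a$ and all small $B$ and $C$, there is $a' \equiv_B a$ with $a' \ind_B C$.
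\item {\em Transitivity:} if $a \ind B$ and $a \ind_B C$, then $a \ind C$.
\end{itemize}
Independence is unaffected by taking algebraic closures, and $a \ind a$ only if $a \in \acl(\es)$.
If $\su(a) = 1$, then $a \ind B$ if and only if $a \notin \acl(B)$.
A set is {\em independent} if each element is independent from the set of all the others; equivalently, in some enumeration each element is independent
from the set of its predecessors. We say that $\mcM$ has {\em trivial dependence} if, for sets of imaginaries, $E \ind_B C_1$ and $E \ind_B C_2$ always imply $E \ind_B C_1C_2$.

Equality of Lascar strong types on a sort is an invariant equivalence relation with boundedly many classes.
By $\omega$-categoricity it is definable, so it has finitely many classes.
Hence Lascar strong types coincide with strong types, and each sort has only finitely many of them.
The independence theorem of Kim and Pillay (\cite{KP}, \cite[Theorem~2.5.20]{Wag}) thus reads as follows:
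if $B \ind C$, $b \ind B$, $c \ind C$, and $b$ and $c$ realize the strong type $p$, then some $d$ realizing $p$ satisfies
$d \equiv_B b$, $d \equiv_C c$ and $d \ind BC$. Induction on $n$ gives the form we need.

\begin{fact}\label{IT}
Suppose that $c_i \ind c_1 \ldots c_{i-1}$ for $i = 1, \ldots, n$. Let $p$ be a strong type and let $d_1, \ldots, d_n$ realize $p$, with $d_i \ind c_i$ for each $i$.
Then $p$ has a realization $d$ such that $d \ind c_1 \ldots c_n$ and $d \equiv_{c_i} d_i$ for each $i$.
\end{fact}

\section{Canonically embedded geometries are reducts of binary random structures}\label{geometries}

\begin{theor}[Ahlman and Koponen]\label{main}
Assume that the countable, binary, homogeneous and simple structure $\mcM$ has trivial dependence, and that $A \subseteq M$ is finite.
Let $G \subseteq M\meq$ be a nonempty $A$-definable set which meets only finitely many sorts, and such that all $a \in G$ satisfy
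$\su(a/A) = 1$ and $\acl(Aa) \cap G = \{a\}$.
Then the canonically embedded structure $\mcG$ over $A$ with universe $G$ is a reduct of a binary random structure.
\end{theor}

\subsection{Proof of Theorem~\ref{main}}

Let $\mcG^* \succ \mcG$ be the structure defined in $\bbM\meq$ by the formulas that define $\mcG$ in $\mcM\meq$.
Each $a \in G^*$ is conjugate to an element of $G$, so $\su(a) = 1$ and $\acl(a) \cap G^* = \{a\}$.
Hence distinct elements of $G^*$ are independent, and trivial dependence gives
\begin{equation}\label{trivial}
a \ind B \quad \text{whenever $B \subseteq G^*$ is finite and $a \in G^* \setminus B$.}
\end{equation}

Let $a_1, \ldots, a_m$ represent the types realized in $G^*$, and choose real tuples $e_j$ with $a_j \in \dcl(e_j)$.
By repeating entries we give them different lengths. Let $X$ be the set of all conjugates of $e_1, \ldots, e_m$.
Setting $\pi(\sigma e_j) = \sigma a_j$ for every automorphism $\sigma$ defines a surjection
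\[ \pi : X \to G^* \]
which commutes with automorphisms, and $\pi(c) \in \dcl(c)$ for all $c \in X$.
No element of $G^*$ is algebraic, so $c \ind d$ implies $\pi(c) \neq \pi(d)$, and in particular $c \neq d$.

Make $X$ into a structure $\mcX$ with a unary symbol for each strong type realized in $X$ and a binary symbol for each type realized in $X^2$.
This vocabulary is finite. By Fact~\ref{binarity},
\begin{equation}\label{types}
\text{tuples with the same quantifier-free type in $\mcX$ are conjugate in $\bbM\meq$,}
\end{equation}
and then so are their images under $\pi$.

Let $\mbP$ be the class of structures isomorphic to some $\mcX \res C$, where $C$ is independent and $|C| \leq 2$.
The strong type of $c$ determines $\mcX \res \{c\}$ up to isomorphism, and by extension any two strong types have independent realizations.
So $\mbP$ is 1-adequate. Let $\mcR$ be the random structure over $\mbP$.

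\begin{lem}\label{embedding}
There is an embedding of $\mcR$ into $\mcX$ whose image is independent.
\end{lem}

\begin{proof}
Enumerate $R$ as $r_1, r_2, \ldots$, and suppose that $r_i \mapsto c_i$ $(i \leq n)$ is an embedding with independent image.
Let $p$ be the strong type whose symbol holds of $r_{n+1}$.
By the definition of $\mbP$, for each $i \leq n$ the quantifier-free type of $(r_i, r_{n+1})$ is realized in $\mcX$ by a pair $(c'_i, d_i)$ with $d_i \ind c'_i$.
Then $d_i$ realizes $p$, and $c'_i$ has the same strong type as $c_i$.
After moving this pair by an automorphism that fixes $\acl(\es)$ pointwise, we may assume that $c'_i = c_i$.
Fact~\ref{IT} gives a realization $c_{n+1}$ of $p$ with $c_{n+1} \ind c_1 \ldots c_n$ and $c_{n+1} \equiv_{c_i} d_i$ for all $i \leq n$.
As the vocabulary is binary, $r_{n+1} \mapsto c_{n+1}$ extends the embedding.
\end{proof}

\noindent
From now on we identify $\mcR$ with its image. So $R \subseteq X$ is independent and $\pi$ is injective on $R$.

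\begin{lem}\label{projection}
$\mcH = \mcG^* \res \pi(R)$ is an elementary substructure of $\mcG^*$.
\end{lem}

\begin{proof}
Let $C \subseteq R$ be finite, $B = \pi(C)$ and $a \in G^* \setminus B$.
By the Tarski--Vaught test it suffices to find $r \in R$ with $\pi(r) \equiv_B a$.

By extension, choose first $a' \equiv_B a$ with $a' \ind_B C$, and then $d \in \pi^{-1}(a')$ with $d \ind_{a'} C$.
We have $a' \ind B$ by~\eqref{trivial}, so $a' \ind C$ by transitivity.
Symmetry and transitivity now give $d \ind C$.
Thus $C \cup \{d\}$ is independent, so $\mcX \res (C \cup \{d\})$ belongs to $\mbRP$.
By Fact~\ref{Fraisse}, some $r \in R$ has the same quantifier-free type over $C$ in $\mcX$ as $d$.
By~\eqref{types}, $\pi(r) \equiv_B \pi(d) = a' \equiv_B a$.
\end{proof}

\noindent
The automorphisms of $\mcM$ that fix $A$ pointwise act on $\mcG$ with finitely many orbits on each $G^n$, so $\mcG$ is $\omega$-categorical \cite[Theorem~7.3.1]{Hod}.
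Since $\mcH$ is countable and $\mcH \prec \mcG^* \succ \mcG$, there is an isomorphism $f : \mcH \to \mcG$.
Use the bijection $f\pi : R \to G$ to transfer $\mcR$ to a binary random structure $\mcG'$ with universe $G$.
For every formula $\varphi(\bar{x})$ in the vocabulary of $\mcG$ and every tuple $\bar{r}$ from $R$,
\[ \mcG \models \varphi(f\pi(\bar{r})) \quad \Longleftrightarrow \quad \mcG^* \models \varphi(\pi(\bar{r})). \]
By~\eqref{types}, the right-hand side depends only on the quantifier-free type of $\bar{r}$ in $\mcR$.
There are finitely many such types in the variables $\bar{x}$, so the relation defined by $\varphi$ in $\mcG$ is $\es$-definable in $\mcG'$.
Hence $\mcG$ is a reduct of $\mcG'$, and Theorem~\ref{main} is proved.
\hfill $\square$

\begin{exam}\label{grid}
The passage to an isomorphic copy is what saves the work, since one cannot in general represent all of $G$ by an independent set of tuples from $M$.
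Let $\mcM$ be $\omega \times \omega$ with the equivalence relations `same row' and `same column', and let $G$ be the set of all rows and columns.
The hypotheses of Theorem~\ref{main} hold with $A = \es$.
Every nonempty tuple $c$ from $M$ has both a row and a column in its definable closure.
So if $c$ represents one element of $G$, then it is dependent on every representative of some other element of $G$.
\end{exam}

\section{Arbitrary sets of rank one in binary simple homogeneous structures}\label{rank one}

\noindent
In this section we do not assume trivial dependence. It is in fact automatic, by \cite[Fact~2.6]{Kop-primitive}, but the following weaker statement is enough for us.
It is also known, and we include a proof for completeness. The reduction to real tuples goes back to Goode \cite[Lemma~1]{Goode}, and the
rest is the argument of \cite[Theorem~3.3]{AK} and \cite[Proposition~3.3]{Pal}.

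\begin{lem}\label{pairwise}
If $b_1, \ldots, b_n \in \bbM\meq$ and $b_i \ind b_j$ whenever $i \neq j$, then $b_n \ind b_1 \ldots b_{n-1}$.
\end{lem}

\begin{proof}
By extension, choose real tuples $c_1, \ldots, c_n$ one after the other so that
\[ b_i \in \dcl(c_i) \quad \text{and} \quad c_i \ind_{b_i} b_1 \ldots b_n c_1 \ldots c_{i-1}. \]
Let $i < j$. From $b_j \ind b_i$ and $b_j \ind_{b_i} c_i$ we get $b_j \ind c_i$. Together with $c_i \ind_{b_j} c_j$ this gives $c_i \ind c_j$.

We show by induction on $k$ that $c_k \ind c_1 \ldots c_{k-1}$.
By Fact~\ref{IT}, with every $d_i$ equal to $c_k$, there is $d \ind c_1 \ldots c_{k-1}$ such that $d \equiv_{c_i} c_k$ for all $i < k$.
By Fact~\ref{binarity}, $d \equiv_{c_1 \ldots c_{k-1}} c_k$, which completes the induction step.
The case $k = n$ proves the lemma.
\end{proof}

\noindent
Trivial dependence entered the proof of Theorem~\ref{main} only through~\eqref{trivial}, which follows from Lemma~\ref{pairwise}. So we have:

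\begin{cor}\label{no triviality}
Theorem~\ref{main} and its proof remain valid without the assumption of trivial dependence.
\end{cor}

\noindent
Finally we drop the assumption that the set is a geometry. Part~(i) below is known, being a case of trivial dependence.
We have not seen part~(ii) stated elsewhere.

\begin{theor}\label{general}
Let $\mcM$ be countable, binary, homogeneous and simple, and let $A \subseteq M$ be finite.
Let $D \subseteq M\meq$ be a nonempty $A$-definable set which meets only finitely many sorts, with $\su(d/A) = 1$ for all $d \in D$.
\begin{itemize}
\item[(i)] If $B \subseteq D$ and $d \in D \cap \acl(AB)$, then $d \in \acl(Ab)$ for some $b \in B$.
\item[(ii)] The canonically embedded structure $\mcD$ over $A$ with universe $D$ is a reduct of a binary homogeneous structure.
\end{itemize}
\end{theor}

\begin{proof}
By rank one and $\omega$-categoricity, `$x \in \acl(y)$' is a definable equivalence relation on $D$ with finite classes.
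Regard the set $G$ of classes as a definable subset of $M\meq$ which meets finitely many sorts.
Each $d \in D$ is interalgebraic with its class $[d]$, so $G$ is a geometry and Corollary~\ref{no triviality} applies to it.
If $d \in \acl(B)$, then~\eqref{trivial} forces $[d] = [b]$ for some $b \in B$. This proves~(i).

For~(ii), run the proof of Theorem~\ref{main} with $e_j$ chosen so that all members of the class $a_j$ lie in $\dcl(e_j)$.
Enumerate each $a_j$ and move these enumerations by automorphisms. For every $c \in X$ this gives an enumeration
$\pi_1(c), \ldots, \pi_{k(c)}(c)$ of the class $\pi(c)$, without repetitions, and the partial maps $\pi_i$ commute with automorphisms. Let
\[ N = \{(r, i) : r \in R, \ 1 \leq i \leq k(r)\}. \]
Let $\mcN$ be the structure on $N$ with a unary relation for each value of $i$, and with equality and the relations of $\mcR$ pulled back along $(r,i) \mapsto r$.
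An isomorphism between finite substructures of $\mcN$ has the form $(r, i) \mapsto (g(r), i)$, where $g$ is an isomorphism between finite substructures of $\mcR$.
Extend $g$ to an automorphism of $\mcR$. It preserves $k(r)$, which depends only on the type of $r$, so the same formula defines an automorphism of $\mcN$.
Thus $\mcN$ is binary and homogeneous.

The isomorphism $f : \mcH \to \mcG$ preserves all relations definable in $\bbM\meq$, so it extends to an automorphism $\tau$ of $\bbM\meq$.
As $\tau\pi$ maps $R$ bijectively onto $G$, the map $(r, i) \mapsto \tau\pi_i(r)$ is a bijection from $N$ onto $D$.
By~\eqref{types}, the quantifier-free type of a tuple in $\mcN$ determines the type of its image in $\bbM\meq$.
As at the end of the proof of Theorem~\ref{main}, it follows that $\mcD$ is a reduct of the copy of $\mcN$ on $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} O. Ahlman, V. Koponen, {\em On sets with rank one in simple homogeneous structures},
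Fundamenta Mathematicae, Vol. 228 (2015) 223--250.

\bibitem{AL} A. Aranda L\'{o}pez, {\em Omega-categorical simple theories}, Ph.D. thesis, University of Leeds (2013).

\bibitem{Cas} E. Casanovas, {\em Simple Theories and Hyperimaginaries}, Lecture Notes in Logic 39, Cambridge University Press (2011).

\bibitem{Goode} J. B. Goode, {\em Some trivial considerations}, The Journal of Symbolic Logic, Vol. 56 (1991) 624--631.

\bibitem{Hod} W. Hodges, {\em Model Theory}, Cambridge University Press (1993).

\bibitem{KPT} A. S. Kechris, V. G. Pestov, S. Todorcevic, {\em Fra\"{i}ss\'{e} limits, Ramsey theory, and topological dynamics of automorphism groups},
Geometric and Functional Analysis, Vol. 15 (2005) 106--189.

\bibitem{KP} B. Kim, A. Pillay, {\em Simple theories}, Annals of Pure and Applied Logic, Vol. 88 (1997) 149--164.

\bibitem{Kop-one-based} V. Koponen, {\em Homogeneous 1-based structures and interpretability in random structures},
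Mathematical Logic Quarterly, Vol. 63 (2017); arXiv:1403.3757.

\bibitem{Kop-primitive} V. Koponen, {\em Binary primitive homogeneous simple structures},
The Journal of Symbolic Logic, Vol. 82 (2017); arXiv:1507.07360.

\bibitem{Kru} A. Kruckman, {\em Disjoint $n$-amalgamation and pseudofinite countably categorical theories},
Notre Dame Journal of Formal Logic, Vol. 60 (2019); arXiv:1510.03539.

\bibitem{Lach} A. H. Lachlan, {\em Stable finitely homogeneous structures: a survey},
in B. T. Hart et al. (eds.), Algebraic Model Theory, Kluwer Academic Publishers (1997) 145--159.

\bibitem{Mac} D. Macpherson, {\em A survey of homogeneous structures}, Discrete Mathematics, Vol. 311 (2011) 1599--1634.

\bibitem{Pal} D. Palac\'{i}n, {\em Generalized amalgamation and homogeneity},
The Journal of Symbolic Logic, Vol. 82 (2017); arXiv:1603.09694.

\bibitem{Wag} F. O. Wagner, {\em Simple Theories}, Kluwer Academic Publishers (2000).

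\end{thebibliography}

\end{document}
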